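\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Approximation Bounds for Balanced Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the approximability of welfare maximization in the data exchange markets of Bhaskara et al., where each of $n$ agents must receive as much utility as she contributes, up to a tolerance $\epsilon$. For submodular utilities with Shapley value sharing, the optimal polynomial time ratio is $(1\pm o(1))\ln\min\{n,1/\epsilon\}$ unless $\mathrm{P}=\mathrm{NP}$. In particular there is no constant approximation, which answers a question of those authors. For submodular utilities with proportional sharing, the threshold is $e/(e-1)$. Our algorithms allow exact balance, $\epsilon=0$, and the matching hardness results hold for explicit coverage functions. Without submodularity, the problem with Shapley value sharing is hard to approximate within $n^{1-\gamma}$ for every $\gamma>0$.
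\end{abstract}

\section{Introduction}
Organizations that cannot sell their data may still gain by trading it. Bhaskara, Gollapudi, Im, Kollias, Munagala, and Sankar~\cite{BGIKMS} proposed a market for such trades. A clearinghouse decides whose data each agent receives, and a sharing rule credits the resulting utility to the contributors. Every agent must earn, in expectation, as much credit as the utility she receives.

Their main theorem gives an $O(\log n)$ approximation to welfare for submodular utilities with cross-monotone sharing, which includes the Shapley value. It also gives an approximation scheme for proportional sharing when utility depends only on the amount of data received. Both algorithms violate balance by an additive $\epsilon$ and take time polynomial in $1/\epsilon$. On the negative side, they show that exact optimization is NP-hard, and they leave open whether Shapley value sharing admits a constant approximation. This leads to the question:
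\begin{quote}
What fraction of the optimal welfare can an efficient clearinghouse guarantee, and how does this depend on the sharing rule and on the tolerance for imbalance?
\end{quote}

\subsection{Model and Results}
We work in the model of~\cite{BGIKMS}. Let $N=\min\{n,1/\epsilon\}$, so that $N=n$ for exact balance.
\begin{enumerate}
\item For cross-monotone sharing we give a $(1+o(1))\ln N$ approximation (Section~\ref{sec:alg}). We show that a ratio of $(1-\gamma)\ln N$ is NP-hard for every $\gamma>0$, already for coverage utilities with the Shapley value (Section~\ref{sec:hard}). This lower bound is our main technical contribution.
\item For proportional sharing we give an $(\frac{e}{e-1}+\gamma)$ approximation for \emph{all} monotone submodular utilities, and show that the constant is optimal. Proportional sharing is therefore easier than Shapley value sharing for these utilities.
\item All our algorithms can enforce exact balance. This includes an approximation scheme for the special case of proportional sharing treated in~\cite{BGIKMS}.
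\item For the Shapley value, submodularity cannot be dropped: for general monotone utilities a ratio of $n^{1-\gamma}$ is NP-hard (Section~\ref{sec:general}).
\end{enumerate}
The formal statements are in Section~\ref{sec:prelim}.

\subsection{Related Work}
\paragraph{Data Exchange.} Work following~\cite{BGIKMS} has mostly concerned stability and incentives. Akrami, Chaudhury, Garg, and Murhekar~\cite{ACGM} prove that balanced and core-stable exchanges exist in a fractional model. Akrami and Chaudhury~\cite{AC} compute approximate such exchanges for cross-monotone shares, and prove PPAD-hardness for supermodular utilities. Models with sharing costs and with strategic data collection appear in~\cite{SKSC,HPY}. To our knowledge, the welfare guarantees of~\cite{BGIKMS} have not been improved before.

\paragraph{Assortment Optimization.} The dual oracle for welfare maximization is an assortment problem. Our cross-monotone oracle is the revenue-ordered heuristic, which Berbeglia and Joret~\cite{BJ} show to be a $(1+\ln R)$ approximation for prices in $[1,R]$. We use their argument, and add a proof that balance limits the relevant range of prices. Aouad, Farias, Levi, and Segev~\cite{AFLS} prove $\log^{1-\gamma}R$ hardness for ranking-based choice. Theorem~\ref{thm:price} below raises this to $(1-\gamma)\ln R$. Geometric price levels in which cheap items block expensive ones already occur in the tight examples of~\cite{BJ}.

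\paragraph{Techniques.} We start from the projection games of Moshkovitz and Raz~\cite{MR} and Dinur and Steurer~\cite{DS}. Splitting the labels of a vertex at random goes back to reductions for set cover~\cite{LY,Feige}, and reductions with many scales were used for unique coverage~\cite{DFHS,GL}. Running the ellipsoid method with an approximate dual oracle is standard; see~\cite{CV,JMS}.

\section{The Model and Our Results}
\label{sec:prelim}

\subsection{Utilities and Sharing Rules}
There is a set $X$ of $n$ agents. Agent $i$ gets utility $u_i(S)\in[0,1]$ from the data of $S\subseteq X\setminus\{i\}$, where $u_i$ is monotone and $u_i(\emptyset)=0$. A sharing rule splits this utility into shares $h_{ij}(S)\ge0$ with $\sum_{j\in S}h_{ij}(S)=u_i(S)$. We set $h_{ij}(S)=0$ for $j\notin S$, and read $0/0$ as $0$. The rule is \emph{cross-monotone} if $h_{ij}(T)\ge h_{ij}(S)$ whenever $j\in T\subseteq S$.

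\begin{description}
\item[Shapley value:] $h_{ij}(S)$ is the expected marginal utility of $j$ in a uniformly random ordering of $S$. This rule is cross-monotone when $u_i$ is submodular.
\item[Proportional value:] $h_{ij}(S)=u_i(S)\,w_{ij}/\sum_{k\in S}w_{ik}$ for given weights $w_{ij}\ge0$, which are positive for every $j$ that affects $u_i$. For submodular $u_i$, the \emph{natural weights} are $w_{ij}=u_i(\{j\})$.
\end{description}

A utility is \emph{symmetric weighted} if it is a concave non-decreasing function of $\sum_{j\in S}s_{ij}$, for given sizes $s_{ij}\ge0$. A \emph{coverage} utility is given by an explicit list of sets $Y$ of agents, called \emph{elements}, with weights $\mu_Y\ge0$. Its values and its Shapley shares for $j\in S$ are
\begin{equation}\label{eq:cover}
u(S)=\sum_{Y:\,Y\cap S\neq\emptyset}\mu_Y,
\qquad
h_j(S)=\sum_{Y\ni j}\frac{\mu_Y}{|Y\cap S|}.
\end{equation}

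\subsection{Utility Flow and Potentials}
A solution consists of probabilities $x_{iS}\ge0$ with $\sum_Sx_{iS}\le1$ for each $i$. It sends a flow $f_{ij}=\sum_Sx_{iS}h_{ij}(S)$ from $j$ to $i$. Agent $i$ receives $\inn_i=\sum_jf_{ij}$ and contributes $\out_i=\sum_jf_{ji}$. For $\epsilon\in[0,1]$, the solution is \emph{$\epsilon$-balanced} if $|\inn_i-\out_i|\le\epsilon$ for all $i$. Its welfare is $\SW(x)=\sum_{i,j}f_{ij}$. Let $\OPT_\epsilon$ be the largest welfare of an $\epsilon$-balanced solution.

Given potentials $p\in\mathbb{R}^X$, write
\[
Q_{ij}=1+p_i-p_j,\qquad \Rev_i(S)=\sum_{j\in S}Q_{ij}h_{ij}(S).
\]
Since $\sum_{i,j}Q_{ij}f_{ij}=\SW(x)+\sum_ip_i(\inn_i-\out_i)$, every $\epsilon$-balanced $x$ satisfies
\begin{equation}\label{eq:dual}
\SW(x)\le\sum_{i,j}Q_{ij}f_{ij}+\epsilon\|p\|_1\le\sum_i\max_S\Rev_i(S)+\epsilon\|p\|_1 .
\end{equation}

\subsection{Approximability of Social Welfare}
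As in~\cite{BGIKMS}, algorithms have access to a subroutine returning $u_i(S)$ and the shares $h_{ij}(S)$. Polynomial time means polynomial in $n$ and in a bound on the bit lengths of these values and of the other input numbers, including $\epsilon$. In all our hard instances the subroutine can be implemented exactly in polynomial time. Recall that $N=\min\{n,1/\epsilon\}$.

We say that \emph{gap $\alpha$ is NP-hard} if, given a market and a number $B>0$, it is NP-hard to distinguish $\OPT_0\ge\alpha B$ from $\OPT_\epsilon\le B$. Unless $\mathrm{P}=\mathrm{NP}$, this excludes every ratio below $\alpha$, even for an algorithm that may violate balance by $\epsilon$ and is compared only with the exactly balanced optimum.

\begin{theorem}[Proved in Section~\ref{sec:hard}]\label{thm:hard}
For every $\gamma\in(0,1/2)$ there is an $\epsilon_0>0$ such that the following hold for coverage utilities.
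\begin{enumerate}
\item[(a)] With Shapley value sharing, gap $(1-\gamma)\ln N$ is NP-hard for every tolerance $\epsilon=\epsilon(n)\in[0,\epsilon_0]$ that is computable in time polynomial in $n$.
\item[(b)] With proportional sharing and natural weights, gap $\frac{e}{e-1}-\gamma$ is NP-hard for every $\epsilon\in[0,\epsilon_0]$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Proved in Section~\ref{sec:alg}]\label{thm:alg}
Given any rational $\epsilon\in[0,1]$, a deterministic polynomial time algorithm finds an $\epsilon$-balanced solution that approximates $\OPT_\epsilon$ within the following factors:
\begin{enumerate}
\item[(a)] $\ln N+\ln\ln(3N)+O(1)$, for any cross-monotone sharing rule;
\item[(b)] $\frac{e}{e-1}+\gamma$, for submodular utilities and proportional sharing with any weights;
\item[(c)] $1+\gamma$, for symmetric weighted utilities and proportional sharing with any weights.
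\end{enumerate}
In (b) and (c), $\gamma>0$ is arbitrary and the running time is also polynomial in $1/\gamma$.
\end{theorem}

\begin{theorem}[Proved in Section~\ref{sec:general}]\label{thm:general}
For monotone utilities with Shapley value sharing and $\epsilon=0$, gap $n^{1-\gamma}$ is NP-hard for every $\gamma\in(0,1)$. This holds even when utilities and shares are exactly computable in polynomial time.
\end{theorem}

\section{Hardness of Approximation: Proof of Theorem~\ref{thm:hard}}
\label{sec:hard}
We go through a problem with a single recipient. A \emph{priced instance} consists of a set $J$ of items, a monotone utility $u:2^J\to[0,1]$ with $u(\emptyset)=0$ and shares $h_j$, and prices $r_j\ge1$. Let
\[
\Rev(S)=\sum_{j\in S}r_jh_j(S),\qquad \Rev^*=\max_{S\subseteq J}\Rev(S).
\]
Section~\ref{sec:market} turns a priced instance into a market. Sections~\ref{sec:construct}--\ref{sec:finish} treat the Shapley value, and Section~\ref{sec:prophard} treats proportional sharing.

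\subsection{From Prices to Markets}
\label{sec:market}
One unit of flow around a cycle of length $r$ generates welfare $r$, so cycle lengths can simulate prices. To limit the gain from violating balance, we let many recipients use the same long paths.

\begin{lemma}\label{lem:market}
Consider a priced instance with integer prices $r_j\ge2$, under the Shapley value or the proportional value with natural weights. Let $\bar h_j\in(0,1]$ satisfy $h_j(S)\le\bar h_j$ for all $S$. For every integer $H\ge1$ there is a market with the same sharing rule and at most $H+\sum_j(2H\bar h_j+1)r_j$ agents such that, for every $\epsilon$,
\[
H\,\Rev^*\le\OPT_0\le\OPT_\epsilon\le H\,\Rev^*+\epsilon\Big(H+\sum_j(2H\bar h_j+1)(r_j-2)^2\Big).
\]
Each utility in the market is a copy of $u$ or a coverage function with one element. The construction takes time polynomial in $H$, $\max_jr_j$, and the input size.
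\end{lemma}
\begin{proof}
Create $H$ agents called \emph{hubs}. For each item $j$, split the hubs into groups of size at most $\lfloor1/\bar h_j\rfloor$, using at most $2H\bar h_j+1$ groups. For each group, create a chain of $r_j-1$ new agents. The first agent of the chain has utility $1$ if she receives data from some hub of the group, and $0$ otherwise. Each later agent has utility $1$ if she receives the data of her predecessor, and $0$ otherwise. A hub has utility $u$, where item $j$ is played by the last agent of that hub's chain for $j$. Under both rules, agents who do not affect a utility get no share of it and do not change the other shares.

For the lower bound, let $S^*$ attain $\Rev^*$, and give each hub its copy of $S^*$ with probability $1$. Consider a chain for $j$ whose group has $g$ hubs. Its first agent takes each of these hubs, as a singleton, with probability $h_j(S^*)$. Each later agent takes her predecessor with probability $g\,h_j(S^*)$. This is allowed since $g\,h_j(S^*)\le1$. For each hub and each item $j$, the solution sends flow $h_j(S^*)$ around a cycle of length $r_j$. It is therefore exactly balanced and has welfare $H\,\Rev^*$.

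For the upper bound, give each hub potential $1$ and the $t$-th agent of each chain potential $1-t$. Every arc that can carry flow into a chain agent then has $Q=0$. The arc from the end of a chain for $j$ to a hub has $Q=r_j$. Such a chain adds $(r_j-1)(r_j-2)/2\le(r_j-2)^2$ to $\|p\|_1$. Now apply~\eqref{eq:dual}.
\end{proof}

For a coverage function, both rules satisfy $h_j(S)\le u(\{j\})$. In that case we delete the items with $u(\{j\})=0$ and take $\bar h_j=u(\{j\})$.

\subsection{A Hard Priced Instance for the Shapley Value}
\label{sec:construct}

\begin{theorem}\label{thm:price}
There is an absolute integer constant $C$ such that for every $\delta\in\{\frac18,\frac1{16},\frac1{32},\dots\}$ there is an $R_0$ with the following property. Given a 3-CNF formula of size $m$ and an integer $R\ge R_0$, one can construct in time $\mathrm{poly}(m,R)$ a priced instance with a coverage utility, Shapley value sharing, and prices in $[1,R]$, such that:
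\begin{enumerate}
\item $|J|\le m^CR^\delta$ and $\sum_jr_ju(\{j\})\le R^\delta$;
\item if the formula is satisfiable, then $\Rev^*\ge(1-2\delta)\ln R$;
\item if it is unsatisfiable, then $\Rev^*\le1+4\delta$.
\end{enumerate}
\end{theorem}

The instance has geometrically increasing price levels. An element of level $\ell$ contains a few items of level $\ell$ and many cheaper items, which we call blockers. A satisfying assignment lets us cover most elements while avoiding their blockers. For an unsatisfiable formula, any substantial use of one level floods the elements of the higher levels with blockers.

The difficulty is that blockers also earn revenue, even when chosen so sparsely that PCP soundness says nothing about them. We therefore let the number of blockers grow very quickly with the difference between the two levels. Each difference can then be exploited at only a few levels.

\paragraph{Projection games.} A projection game is a bipartite multigraph $(V,W,E)$ without isolated vertices, with alphabets $\Sigma_V,\Sigma_W$ and a map $\pi_e:\Sigma_V\to\Sigma_W$ for each edge. A labeling $\lambda$ satisfies $e=(v,w)$ if $\pi_e(\lambda(v))=\lambda(w)$. The value of the game is the largest fraction of edges that a labeling satisfies. We use two results.
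\begin{itemize}
\item Moshkovitz and Raz~\cite{MR}: there is an absolute integer $\omega\ge1$ such that, for any $\rho\in(0,1/2)$, a 3-CNF formula of size $m$ reduces to a projection game with $\mathrm{poly}(m/\rho)$ edges and alphabets of size $\exp(O(\rho^{-\omega}))$, in time polynomial in these two bounds. The value is $1$ if the formula is satisfiable, and at most $\rho$ otherwise.\footnote{Some formulations allow partial maps $\pi_e$. To make them total, repeat each edge $\lceil1/\rho\rceil$ times, and on the $t$-th copy send all labels without an image to a new label $\bot_t$. This adds at most $\rho$ to the value.}
\item Dinur and Steurer~\cite{DS}: if a projection game has value at most $\rho$, then its $k$-fold parallel repetition has value at most $(4\rho)^{k/4}$.
\end{itemize}
Given $s\in(0,1/2)$, choose $\rho$ with $4\rho\le s^{1/(6\omega)}\le8\rho$, and take $k=24\omega$. This gives a game with soundness $s$, at most $(m/s)^C$ edges, and alphabets of size at most $q=\exp(O(s^{-1/6}))$. All constants here are absolute.

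\paragraph{Parameters.} From now on $\delta$ is fixed and asymptotics are in $R$. Let $\beta=1-\delta$, and let $L$ be the largest integer with $\beta^{-(L-1)}\le R$. Then $L=\Theta(\log R)$. Since $\ln(1/\beta)\le\delta/(1-\delta)$, we have
\begin{equation}\label{eq:L}
\delta L\ge(1-\delta)\ln R .
\end{equation}
Put $\eta=\delta/L$ and take the game above with $s=\eta^3/8$, so that $\ln q=O(\sqrt L)$. Let $D$ be the least integer with $\beta^D\le\eta$. Let $M$ be the least power of two with $M\ge12q/\eta^3$, and let $\kappa=2/\delta^2$. Define
\[
g_0=1,\qquad g_d=M^{(\min\{d+1,\,2D\})^\kappa}\quad(d\ge1),\qquad G=M^{(2D)^\kappa}.
\]
Thus $M\le g_d\le G$ for $d\ge1$. As $D=O(\log L)$, we have $\ln G=O(\sqrt L\log^\kappa L)$, and so $G=R^{o(1)}$. Moreover,
\begin{equation}\label{eq:growth}
g_{d'}\ge g_d^3\qquad\text{whenever } 1\le d<D \text{ and } d'\ge d+\delta^2(d+1).
\end{equation}
Indeed, in this case $\min\{d'+1,2D\}\ge(1+\delta^2)(d+1)$, and $(1+\delta^2)^\kappa\ge3$.

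Let $\F$ be the field of size $P$, where $P$ is the least power of two with $P\ge\max\{|E|,G\}$. Identify $\Sigma_W$ with a subset of $\F$. Fix subsets $\C$, $\Theta$, and $\Theta_d$ ($d\ge1$) of $\F$ with
\[
|\C|=G,\qquad|\Theta|=\delta P,\qquad|\Theta_d|=Pg_d/G .
\]
For each $w\in W$, fix a map $e_w$ from $\F$ to the edges at $w$ under which each edge has at most $2P/\deg(w)$ preimages. We always draw $w$ with probability $\deg(w)/|E|$. For uniform $t\in\F$, the edge $e_w(t)$ then equals any given edge with probability at most $2/|E|$. So if the formula is unsatisfiable, every labeling satisfies $e_w(t)$ with probability at most $2s$.

\paragraph{Items.} There is an item $(k,v,a,c)$ for each \emph{level} $k\in\{0,\dots,L-1\}$, vertex $v\in V$, label $a\in\Sigma_V$, and \emph{copy} $c\in\C$. Its price is $\beta^{-k}$. For an edge $e=(v,w)$ and $A\subseteq\Sigma_W$, let
\[
I(k,e,c,A)=\{(k,v,a,c):\pi_e(a)\in A\}.
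\]
This set has at most $q$ items.

\paragraph{Elements.} Draw independently a vertex $w$, a uniform pair $(t_0,c_0)\in\F\times\C$, and three maps $\phi,\psi,\chi:\F\to\F$, each of the form $z\mapsto\theta z+\theta'$ with $(\theta,\theta')$ uniform in $\F^2$. The values of each map are uniform and pairwise independent. Let $\Gamma=\{b\in\Sigma_W:\chi(b)\in\Theta\}$. For each level $\ell$, define the random set
\[
Y_\ell=I\big(\ell,e_w(t_0),c_0,\Sigma_W\setminus\Gamma\big)\ \cup\ \bigcup_{k<\ell}\ \ \bigcup_{c\in\C:\ \psi(c)\in\Theta_{\ell-k}}I\big(k,e_w(\phi(c)),c,\Gamma\big).
\]
The utility is
\[
u(S)=\sum_{\ell=0}^{L-1}\delta\beta^\ell\Pr[Y_\ell\cap S\ne\emptyset]\ \le\ 1.
\]
This is a coverage function with at most $L|W|GP^7$ elements, which we can list in time $\mathrm{poly}(m,R)$.

\subsection{Analysis}
\label{sec:analysis}
\paragraph{Size.} We have $|J|\le L(m/s)^CqG=m^CR^{o(1)}$. The set $Y_\ell$ has at most $LqG$ items, each of price at most $\beta^{-\ell}$. Hence $\sum_jr_ju(\{j\})\le L^2qG=R^{o(1)}$. This proves the first part of Theorem~\ref{thm:price}.

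\paragraph{Satisfiable formulas.} Let $\lambda$ satisfy all edges, and let $S$ consist of all items of the form $(k,v,\lambda(v),c)$. With probability $1-\delta$ we have $\lambda(w)\notin\Gamma$. In that event $Y_\ell\cap S$ is a single item, of level $\ell$. By~\eqref{eq:cover} and~\eqref{eq:L}, we get $\Rev(S)\ge(1-\delta)\delta L\ge(1-2\delta)\ln R$.

\paragraph{Unsatisfiable formulas.} Fix any $S\subseteq J$. Let $Z_{\ell,k}$ be the number of items of level $k$ in $Y_\ell\cap S$. Define the following functions of $(w,\Gamma)$, where $(t,c)$ is uniform in $\F\times\C$:
\[
\sigma_{\ell,k}=\E\left[\frac{Z_{\ell,k}}{|Y_\ell\cap S|}\,\middle|\,w,\Gamma\right],\qquad
T_d=\sum_{k=0}^{L-1-d}\sigma_{k+d,k},\qquad
y_k=\E_{t,c}\,\big|S\cap I(k,e_w(t),c,\Gamma)\big|.
\]
By~\eqref{eq:cover},
\begin{equation}\label{eq:rev}
\Rev(S)=\sum_{\ell}\sum_{k\le\ell}\delta\beta^{\ell-k}\,\E[\sigma_{\ell,k}]=\delta\sum_{d=0}^{L-1}\beta^d\,\E[T_d].
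\end{equation}

\begin{lemma}\label{lem:dilute}
Fix $(w,\Gamma)$. If $k<\ell$, then $\sigma_{\ell,k}\le g_{\ell-k}\,y_k$. If $k_0<k\le\ell$ and $y_{k_0}>0$, then
\[
\sigma_{\ell,k}\le\frac{6q\,g_{\ell-k}}{g_{\ell-k_0}\,y_{k_0}}.
\]
\end{lemma}
\begin{proof}
All probabilities in this proof are conditional on $(w,\Gamma)$. For $k<\ell$,
\[
Z_{\ell,k}=\sum_{c\in\C}\one[\psi(c)\in\Theta_{\ell-k}]\cdot\big|S\cap I(k,e_w(\phi(c)),c,\Gamma)\big|
\]
is a sum of pairwise independent variables in $[0,q]$. Its mean is $g_{\ell-k}y_k$, and its variance is at most $q$ times its mean. The first claim follows from $\sigma_{\ell,k}\le\E[Z_{\ell,k}]$.

For the second claim, note that $\E[Z_{\ell,k}]\le qg_{\ell-k}$. This also holds for $k=\ell$, because $Z_{\ell,\ell}\le q$. Let $\mu=g_{\ell-k_0}y_{k_0}$. By Chebyshev's inequality, $Z_{\ell,k_0}<\mu/2$ with probability at most $4q/\mu$. Otherwise $|Y_\ell\cap S|\ge\mu/2$. Hence $\sigma_{\ell,k}\le(4q+2qg_{\ell-k})/\mu\le6qg_{\ell-k}/\mu$.
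\end{proof}

The next lemma bounds the revenue of the blockers. It does not use the soundness of the game.

\begin{lemma}\label{lem:block}
For every $(w,\Gamma)$ and $1\le d<D$, we have $T_d\le1+\delta+\delta^2(d+1)$.
\end{lemma}
\begin{proof}
Let $k_0$ be the least level with $g_dy_{k_0}\ge\eta$, or $k_0=L$ if there is none. For $k<k_0$, Lemma~\ref{lem:dilute} gives $\sigma_{k+d,k}\le\eta$. For $k\ge k_0+\delta^2(d+1)$, we have $g_{k+d-k_0}\ge g_d^3$ by~\eqref{eq:growth}. The same lemma then gives
\[
\sigma_{k+d,k}\le\frac{6qg_d}{g_d^3\cdot\eta/g_d}\le\frac{6q}{\eta M}\le\eta .
\]
These two ranges contribute at most $L\eta=\delta$ in total. At most $1+\delta^2(d+1)$ levels remain, and each contributes at most $1$.
\end{proof}

\begin{lemma}\label{lem:top}
If the formula is unsatisfiable, then $\E[T_0]\le1+2\delta$.
\end{lemma}
\begin{proof}
For each $k$ and $c$, define a partial labeling of $V$ by letting $\lambda_{k,c}(v)$ be some $a$ with $(k,v,a,c)\in S$, if one exists. Fix $w$, draw $(t,c)$ uniformly, and write $e=e_w(t)=(v,w)$. Let
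\[
\nu_{w,k}(b)=\Pr_{t,c}\big[\lambda_{k,c}(v)\text{ is defined and }\pi_e(\lambda_{k,c}(v))=b\big].
\]
Put $\xi_{w,k}=\sum_b\nu_{w,k}(b)$ and $\zeta_{w,k}=\max_b\nu_{w,k}(b)$. These quantities do not depend on $\Gamma$. The definitions of $Y_k$ and $y_k$ give
\begin{equation}\label{eq:nu}
\sigma_{k,k}\le\xi_{w,k},\qquad y_k\ge\sum_{b\in\Gamma}\nu_{w,k}(b).
\end{equation}
For a fixed $k$, label each $w$ by a maximizer of $\nu_{w,k}$. For each $c$, this labeling together with $\lambda_{k,c}$ satisfies $e_w(t)$ with probability at most $2s$. Averaging over $c$ gives $\E_w[\zeta_{w,k}]\le2s$.

Let $k_0=k_0(w)$ be the least level with $\xi_{w,k_0}\ge\eta$, or $k_0=L$ if there is none. Call $(w,\Gamma)$ \emph{bad} if $k_0<L$ and $y_{k_0}<\delta\eta/2$. Fix $w$ with $k_0<L$. By pairwise independence, $\sum_{b\in\Gamma}\nu_{w,k_0}(b)$ has mean $\delta\xi_{w,k_0}$ and variance at most $\delta\zeta_{w,k_0}\xi_{w,k_0}$. By~\eqref{eq:nu} and Chebyshev's inequality,
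\[
\Pr[\text{bad}\mid w]\le\frac{4\zeta_{w,k_0}}{\delta\xi_{w,k_0}}\le\frac{4}{\delta\eta}\sum_k\zeta_{w,k}.
\]
Therefore $\Pr[\text{bad}]\le8Ls/(\delta\eta)=\eta$.

Suppose $(w,\Gamma)$ is not bad. For $k<k_0$ we have $\sigma_{k,k}\le\eta$ by~\eqref{eq:nu}. For $k>k_0$, Lemma~\ref{lem:dilute} gives $\sigma_{k,k}\le12q/(M\delta\eta)\le\eta$. So $T_0\le1+L\eta$ in this case. Since always $T_0\le L$, we get $\E[T_0]\le1+2L\eta=1+2\delta$.
\end{proof}

We substitute Lemmas~\ref{lem:block} and~\ref{lem:top} into~\eqref{eq:rev}, and use $T_d\le L$ for $d\ge D$. As $\sum_{d\ge0}\beta^d=1/\delta$ and $\sum_{d\ge0}(d+1)\beta^d=1/\delta^2$,
\[
\Rev(S)\le\delta\sum_{d\ge0}\beta^d\big(1+2\delta+\delta^2(d+1)\big)+L\beta^D\le1+4\delta .
\]
This completes the proof of Theorem~\ref{thm:price}.\qed

\paragraph{Remark.} View each element as a customer who buys a uniformly random item of $Y\cap S$, as in the consideration set model~\cite{AM}. Then $\Rev(S)$ is the revenue of the assortment $S$. Theorem~\ref{thm:price} also holds if each customer buys the cheapest item of $Y\cap S$, which is a ranking-based model. Indeed, this change can only lower revenue, and the satisfiable case counts only customers with $|Y\cap S|=1$. So in both models the ratio $1+\ln R$ of~\cite{BJ} has the optimal leading constant, unless $\mathrm{P}=\mathrm{NP}$.

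\subsection{Hardness for Shapley Value Sharing}
\label{sec:finish}
\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Choose $\delta<\gamma/14$ such that $K=1/\delta$ is a power of two. Given a formula of size $m$, set
\[
n=m^{CK},\qquad N=\min\{n,1/\epsilon(n)\},\qquad R=\lfloor N^{1-4\delta}\rfloor .
\]
By taking $\epsilon_0$ small and $m$ large, we may assume that $N$ is sufficiently large in terms of $\delta$.

Take the instance of Theorem~\ref{thm:price}, and replace each price $r_j$ by $r'_j=\lceil Kr_j\rceil$. Then $Kr_j\le r'_j\le(K+1)r_j\le2KR$. Apply Lemma~\ref{lem:market} with $H=2KR|J|$. The number of agents is at most
\[
H+\sum_j\big(2Hu(\{j\})+1\big)r'_j\le6KHR^\delta\le12K^2n^\delta R^{1+2\delta}\le12K^2n^{1-\delta}\le n .
\]
We pad to exactly $n$ agents with agents who have zero utility and whose data is useless. Since $\epsilon\le1/N$, the error term of Lemma~\ref{lem:market} is at most
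\[
\epsilon\cdot2KR\cdot6KHR^\delta\le12K^2N^{-3\delta}H\le H .
\]
If the formula is satisfiable, then $\OPT_0\ge HK(1-2\delta)\ln R\ge HK(1-7\delta)\ln N$. If it is unsatisfiable, then $\OPT_\epsilon\le H(K+1)(1+4\delta)+H\le HK(1+7\delta)$. The ratio of the two bounds is at least $(1-14\delta)\ln N$.
\end{proof}

\subsection{Hardness for Proportional Sharing}
\label{sec:prophard}
We use the following form of Feige's theorem~\cite{Feige}, due to Ezra, Feldman, and Schlesinger~\cite[Proposition~3.2]{EFS}. Fix an integer $K\ge4$. The input is an integer $k$ and a coverage function $F:2^{J_0}\to[0,1]$ with $F(\{j\})=1/k$ for all $j$. It is NP-hard to distinguish the following cases.
\begin{description}
\item[YES:] Some set $T$ of size $k$ has $F(T)=1$.
\item[NO:] For every $t\le K$, every set $T$ of size $tk$ has $F(T)\le1-e^{-t}+1/K$.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
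Give the items of $J_0$ price $2$. Let $a=\lceil(e-2)K\rceil/K\in[e-2,1]$, and add $aK$ \emph{special} items of price $K$. Define the coverage function
\[
u(S)=\tfrac12F(S\cap J_0)+\tfrac1{2K}\one[S\text{ contains a special item}].
\]
If $S$ has $tk$ items of $J_0$ and $a'K$ special items, the natural weights give
\[
\Rev(S)=u(S)\cdot\frac{2t+Ka'}{t+a'} .
\]
In the YES case, taking $T$ and all special items gives $\Rev^*\ge Ka/(2(a+1))$.

In the NO case, we use $a'\le a$ to write
\[
\Rev(S)\le u(S)\Big(2+\frac{Ka}{t+a}\Big)\le\frac52+\frac K2\cdot\frac{a\,F(S\cap J_0)}{t+a}.
\]
The tangent at $t=1$ gives $1-e^{-t}\le(t+e-2)/e\le(t+a)/e$. So the last fraction is at most $a/e+1/K$ when $t\le K$. It is at most $1/K$ when $t>K$. Hence $\Rev^*\le Ka/(2e)+3$.

Apply Lemma~\ref{lem:market} with $H=1$. Items of price $2$ do not contribute to the error term. That term is thus at most $\epsilon(1+3K^3)\le1$ for $\epsilon\le\epsilon_0=1/(4K^3)$. The resulting gap is
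\[
\frac{Ka/(2(a+1))}{Ka/(2e)+4},
\]
which tends to $e/(e-1)$ as $K\to\infty$.
\end{proof}

\section{Approximation Algorithms: Proof of Theorem~\ref{thm:alg}}
\label{sec:alg}
Like~\cite{BGIKMS}, we solve the welfare LP through an oracle that chooses one set for each agent. We use the ellipsoid method in place of multiplicative weights, which allows exact balance. We also ask less of the oracle: it only has to certify an upper bound on the welfare of the whole market.

\subsection{Ellipsoid Algorithm}
An \emph{$\alpha$-oracle}, for $\alpha\ge1$, is a polynomial time procedure that takes rational potentials $p$ and returns sets $S_i\subseteq X\setminus\{i\}$ with
\begin{equation}\label{eq:oracle}
\OPT_\epsilon\le\alpha\Big(\sum_i\Rev_i(S_i)+\epsilon\|p\|_1\Big).
\end{equation}
By~\eqref{eq:dual}, an $\alpha$ approximation to $\max_S\Rev_i(S)$ for each $i$ is an $\alpha$-oracle.

\begin{lemma}\label{lem:ellipsoid}
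Given an $\alpha$-oracle and a rational $\gamma>0$, one can find in polynomial time an $\epsilon$-balanced solution of welfare at least $\OPT_\epsilon/((1+\gamma)\alpha)$.
\end{lemma}
\begin{proof}
By LP duality, $\OPT_\epsilon\le B$ if and only if the following system in $(p,y,z)$ is feasible:
\[
z\ge0,\qquad-y\le p\le y,\qquad\sum_i(z_i+\epsilon y_i)\le B,\qquad z_i\ge\Rev_i(S)\quad\text{for all }i,S .
\]
Every constraint has polynomial bit length. The ellipsoid method decides the feasibility of such a system in polynomial time, given a separation routine~\cite[Theorem~6.4.1]{GLS}.

We run it with the following routine. At a query point, check the first three groups of constraints. Then call the oracle and check the $n$ constraints indexed by $(i,S_i)$. If some checked constraint is violated, return it. Otherwise stop the run.

If the run is stopped, or if it reports feasibility, then $\OPT_\epsilon\le\alpha B$ by~\eqref{eq:oracle} or by duality. Suppose instead that it reports infeasibility. Consider the subsystem that keeps the first three groups and only those pairs $(i,S)$ that were returned. The run is also a valid run on this subsystem, so the subsystem is infeasible. By duality, the welfare LP restricted to these polynomially many variables $x_{iS}$ has value greater than $B$. We solve that LP exactly.

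Binary search on $[0,n]$ now maintains numbers $B_-<B_+$ and an $\epsilon$-balanced solution of welfare at least $B_-$, with $\OPT_\epsilon\le\alpha B_+$. The welfare LP has $3n$ constraints besides non-negativity, so a basic optimal solution has polynomial bit length. Thus $\OPT_\epsilon$ is either $0$ or at least $2^{-\mathrm{poly}}$, and polynomially many steps give the claim.
\end{proof}

\subsection{Oracle for Cross-monotone Sharing}
The numbers $Q_{ij}$ may span an exponentially large range. We first show that balance lets us truncate them. Let $\hat Q_{ij}=\min\{\max\{Q_{ij},0\},\,3N\}$.

\begin{lemma}\label{lem:truncate}
For all potentials $p$, every $\epsilon$-balanced solution $x$ satisfies
\[
\SW(x)\le\sum_{i,j}\hat Q_{ij}f_{ij}+4\epsilon\|p\|_1 .
\]
\end{lemma}
\begin{proof}
\emph{Case 1: $N=n$.} Decompose the flow $f$ into simple cycles and simple paths, so that the paths with an endpoint at $i$ have total weight $|\inn_i-\out_i|\le\epsilon$. Consider a cycle or path with $k\le n$ arcs. The sum of $Q$ along it is $k$ for a cycle, and $k+p_i-p_j$ for a path from $j$ to $i$. Either $\hat Q\ge Q$ on all its arcs, or some arc has $\hat Q=3n\ge k$. Since $\hat Q\ge0$, the sum of $\hat Q$ is at least $k$ for a cycle and at least $k-|p_i|-|p_j|$ for a path. Summing over the decomposition gives $\sum\hat Q_{ij}f_{ij}\ge\SW(x)-\epsilon\|p\|_1$.

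\emph{Case 2: $N=1/\epsilon$.} Let $p'_i$ be the point of $[-N,N]$ nearest to $p_i$, and let $Q'_{ij}=1+p'_i-p'_j\le3N$. Applying~\eqref{eq:dual} to $p'$ gives $\SW(x)\le\sum Q'_{ij}f_{ij}+\epsilon\|p\|_1$.

Let $A=\{i:|p_i|>N\}$, so that $|A|\le\epsilon\|p\|_1$. If $i,j\notin A$, then $Q'_{ij}=Q_{ij}\le\hat Q_{ij}$. For all pairs we have $p'_i-p'_j\le\max\{p_i-p_j,0\}$, and hence $Q'_{ij}\le\hat Q_{ij}+1$. Each agent has $\inn_i\le1$ and $\out_i\le2$, so the arcs meeting $A$ carry flow at most $3|A|$. Therefore $\sum Q'_{ij}f_{ij}\le\sum\hat Q_{ij}f_{ij}+3\epsilon\|p\|_1$.
\end{proof}

\paragraph{The oracle.} For $t>0$, let $U_i(t)=\{j\ne i:Q_{ij}\ge t\}$. For each $i$ there are at most $n$ such sets, including the empty set. The oracle returns the one, $S_i$, with the largest $\Rev_i$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Let $Z=\sum_i\Rev_i(S_i)$. Shares are non-negative, so $t\,u_i(U_i(t))\le\Rev_i(S_i)$ for every $t>0$. For any $S$ and $U$, cross-monotonicity gives
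\[
\sum_{j\in S\cap U}h_{ij}(S)\le\sum_{j\in S\cap U}h_{ij}(S\cap U)=u_i(S\cap U)\le u_i(U).
\]
Let $f$ be the flow of an optimal $\epsilon$-balanced solution, and let $\Psi(t)=\sum_i\sum_{j\in U_i(t)}f_{ij}$. The two bounds above give $\Psi(t)\le\sum_iu_i(U_i(t))\le Z/t$. Also $\Psi(t)\le\OPT_\epsilon$. So for any $\tau\in(0,1)$,
\[
\sum_{i,j}\hat Q_{ij}f_{ij}=\int_0^{3N}\Psi(t)\,dt\le\tau\,\OPT_\epsilon+Z\ln\frac{3N}{\tau}.
\]
Put $\Lambda=\ln(3N)\ge1$ and $\tau=1/(1+\Lambda)$. By Lemma~\ref{lem:truncate}, condition~\eqref{eq:oracle} holds with
\[
\alpha=\Big(1+\frac1\Lambda\Big)\max\{4,\ \Lambda+\ln(1+\Lambda)\}\le\max\{8,\ \Lambda+\ln(1+\Lambda)+2\}.
\]
Lemma~\ref{lem:ellipsoid} with $\gamma=1/n$ now gives the ratio $\ln N+\ln\ln(3N)+O(1)$.
\end{proof}

\subsection{Oracle for Proportional Sharing}
Fix $i$, and discard the agents with $w_{ij}=0$. For non-empty $S$ we have
\[
\Rev_i(S)=u_i(S)\cdot\bar Q(S),\qquad\text{where}\quad\bar Q(S)=\frac{\sum_{j\in S}w_{ij}Q_{ij}}{\sum_{j\in S}w_{ij}} .
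\]
The oracles of~\cite{BGIKMS} guess the total weight or the utility per unit weight. We guess $\bar Q$, which leaves a single knapsack constraint. Sviridenko~\cite{Svir} gives a deterministic polynomial time $\frac{e}{e-1}$ approximation for maximizing a non-negative monotone submodular function under such a constraint, using value queries.

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b) and (c)]
Let $S^*$ maximize $\Rev_i$. We always include the empty set as a candidate, so we may assume $\Rev_i(S^*)>0$. Then $\bar Q(S^*)$ is a positive rational of polynomial bit length. Trying polynomially many powers of $1+\gamma$, we therefore meet a value $t$ with $t\le\bar Q(S^*)\le(1+\gamma)t$.

For each $t$ tried, let $U=\{j:Q_{ij}\ge t\}$. Over sets $T$ disjoint from $U$, consider
\[
\max_T\ u_i(U\cup T)\qquad\text{s.t.}\qquad\sum_{j\in T}w_{ij}(t-Q_{ij})\le\sum_{j\in U}w_{ij}(Q_{ij}-t).
\]
The costs are positive and the budget is non-negative. Every feasible $T$ has $\Rev_i(U\cup T)\ge t\,u_i(U\cup T)$. For the right $t$ we have $\sum_{j\in S^*}w_{ij}(Q_{ij}-t)\ge0$, so $T=S^*\setminus U$ is feasible. Its objective value is at least $u_i(S^*)$ by monotonicity. Thus, if we solve each problem within a factor $\rho$ and return the best candidate, we obtain a $\rho(1+\gamma)$-oracle.

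For submodular $u_i$, Sviridenko's algorithm gives $\rho=e/(e-1)$. For symmetric weighted $u_i$, we maximize $\sum_{j\in T}s_{ij}$ within a factor $1+\gamma$ by the knapsack FPTAS~\cite{IK}. By concavity this gives $\rho=1+\gamma$. Both claims follow from Lemma~\ref{lem:ellipsoid} after rescaling $\gamma$.
\end{proof}

\section{General Monotone Utilities: Proof of Theorem~\ref{thm:general}}
\label{sec:general}
We use one expensive item that is valuable only together with a satisfying assignment. A small correction to the utility keeps the Shapley values easy to compute.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an integer $c>2/\gamma$. Given a 3-CNF formula on $m$ variables, let $k=(c+1)m$ and $R=\binom{k+c}{c}$. Create $c+1$ \emph{ordinary} items for each of the $2m$ literals, each of price $2$, and one item $*$ of price $R$.

A set of ordinary items is \emph{good} if it consists of all copies of the true literals of a satisfying assignment. Good sets have size $k$, and the union of two distinct good sets has size greater than $k+c$. So a set of size at most $k+c$ contains at most one good set, and we can test for it in polynomial time.

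For a set $T$ of ordinary items, let $\mu(T)=1$ if $T$ is good. Let $\mu(T)=1/R$ if $|T|=k+c$ and $T$ contains no good set. Otherwise let $\mu(T)=0$. Define
\[
u(T)=\frac{|T|}{2k+1},\qquad u(T+*)=\frac{|T|+\mu(T)}{2k+1}.
\]
This function is monotone because $0\le\mu\le1$. By the definition of the Shapley value,
\[
h_*(T+*)=\frac{\Phi(T)}{(2k+1)(|T|+1)},\qquad\text{where}\quad\Phi(T)=\sum_{T'\subseteq T}\binom{|T|}{|T'|}^{-1}\mu(T').
\]
If $|T|<k+c$, then $\Phi(T)$ is $1/\binom{|T|}{k}$ when $T$ contains a good set, and $0$ otherwise. If $|T|=k+c$, then $\Phi(T)=1/R$ in both cases. For larger $T$, the value $\Phi(T)$ is the average of $\Phi$ over the subsets of size $k+c$, so it is again $1/R$.

For $j\in T$ we have $h_j(T)=1/(2k+1)$. The balanced contributions identity for the Shapley value~\cite{Myerson} states that
\[
h_j(T+*)-h_j(T)=h_*(T+*)-h_*(T-j+*).
\]
Hence all shares are computable in polynomial time.

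If the formula is satisfiable, a good set together with $*$ gives $\Rev^*\ge R/((2k+1)(k+1))=\Omega(k^{c-2})$. Otherwise $\Phi\le1/R$ everywhere, and $\Rev^*\le3$. Lemma~\ref{lem:market} with $H=1$ and $\bar h_j=1$ gives a market with $n=O(k^c)$ agents and $\OPT_0=\Rev^*$. The gap is $\Omega(n^{1-2/c})$, which exceeds $n^{1-\gamma}$ for large formulas.
\end{proof}

\section{Conclusion}
We have found the approximation thresholds for welfare with submodular utilities under both sharing rules of~\cite{BGIKMS}. Some finer questions remain. For the Shapley value our bounds agree only in the leading term, and we do not know whether the additive $\ln\ln N$ is needed. Exact balance relies on exact shares, so it would be useful to have a version of the algorithm that works with sampled Shapley values. Finally, Theorem~\ref{thm:general} uses an artificial utility, and natural classes of complementary data may admit much better ratios.

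\end{document}
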